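\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage{a4wide}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\A}{\mathcal{A}}
\numberwithin{equation}{section}

\title[The optimal epiperimetric inequality for odd frequencies]{The optimal epiperimetric inequality for odd frequencies in the thin obstacle problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the epiperimetric inequality for the Weiss' energy $W_{2m+1}$ of the thin obstacle problem in $\R^{n+1}$ holds for every admissible trace, thus removing both hypotheses from the theorem of Carducci and Velichkov. We also identify the equality cases and the best constant, which is $\sigma/(n+4m+1+\sigma)$, where $2m+1+\sigma$ is the first admissible frequency above $2m+1$. Near each $(2m+1)$-homogeneous solution, we determine exactly which constants are allowed. These results extend to the fractional obstacle problem of every order. For negative energies $W_{2m+1}$, we prove an inequality with the optimal exponent.
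\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
Let $n\ge1$, let $B_1$ be the unit ball of $\R^{n+1}$ and let $B_1':=B_1\cap\{x_{n+1}=0\}$. This paper concerns the thin obstacle problem
\begin{equation}\label{eq:problem}
\begin{cases}
\Delta u=0&\text{in }B_1\setminus(B_1'\cap\{u=0\}),\\
\Delta u\le0&\text{in }B_1,\\
u\ge0&\text{on }B_1',\\
u(x',x_{n+1})=u(x',-x_{n+1})&\text{in }B_1.
\end{cases}
\end{equation}
Throughout, \emph{even} means even in $x_{n+1}$. A \emph{competitor} for a boundary datum $c$ is an even function $\zeta\in H^1(B_1)$ with $\zeta\ge0$ on $B_1'$ and $\zeta=c$ on $\partial B_1$. The solution of \eqref{eq:problem} with datum $c$ is the competitor of least Dirichlet energy. Equivalently, it minimizes the Weiss' energy
$$W_\mu(\zeta):=\int_{B_1}|\nabla\zeta|^2\,dx-\mu\int_{\partial B_1}\zeta^2\,d\HH^n .$$

The frequency of a non-zero solution $u$ at the origin is the limit, as $r\to0^+$, of the non-decreasing function $r\int_{B_r}|\nabla u|^2/\int_{\partial B_r}u^2$ (see \cite{acs08}). If it equals $\mu$, the blow-ups of $u$ are $\mu$-homogeneous solutions. An epiperimetric inequality says that a fixed fraction of the energy $W_\mu$ of a $\mu$-homogeneous function can be saved by passing to another competitor. It yields a rate of convergence to the blow-up.

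\subsection{Admissible frequencies: state of the art}
We write
$$\A_n:=\{\alpha>0:\ \text{\eqref{eq:problem} has a non-zero $\alpha$-homogeneous solution}\}.$$
The following facts are relevant here:
\begin{itemize}
\item $\A_1$ consists of the positive integers and of the numbers $2m+\frac32$, $m\ge0$ (see \cite{psu12}); the solutions $\operatorname{Re}(x_n+i|x_{n+1}|)^{2m+3/2}$ show that $2m+\frac32\in\A_n$ for every $n$;
\item $\A_n\cap(0,2)=\{1,\frac32\}$, by \cite{acs08};
\item the integers are isolated in $\A_n$, see \cite{csv20} for the even ones and \cite{sy22,cv25} for the odd ones;
\item Franceschini and Savin proved that $\A_n$ does not meet the intervals $(2m,2m+1)$ \cite{fs24}, and that $\A_n\ne\A_1$ for $n\ge2$ \cite{fs25}.
\end{itemize}
We denote the gap above the frequency $2m+1$ by
$$\sigma_{n,m}:=\inf\{t>0:\ 2m+1+t\in\A_n\}.$$
Thus $0<\sigma_{n,m}\le\frac12$, and $\sigma_{n,m}=\frac12$ if $n=1$ or $m=0$.

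\subsection{Epiperimetric inequalities: state of the art}
Weiss \cite{wei99} brought epiperimetric inequalities to the study of obstacle problems. For \eqref{eq:problem}, the natural class of traces is the cone
$$\K:=\{c\in H^1(\partial B_1):\ c\text{ is even and }c\ge0\text{ on }\partial B_1'\}.$$
\begin{itemize}
\item \textit{Frequency $3/2$.} The inequality was proved in \cite{gps16,fs16} for traces close to a homogeneous solution, and then in \cite{csv20} for all $c\in\K$.\smallskip
\item \textit{Even frequencies.} A logarithmic epiperimetric inequality was proved in \cite{csv20}.\smallskip
\item \textit{Odd frequencies.} Let $\PP_{2m+1}$ be the set of $(2m+1)$-homogeneous solutions. By \cite{frs20}, each $p\in\PP_{2m+1}$ vanishes on $\{x_{n+1}=0\}$, and
$$T[p]:=-\partial_{x_{n+1}}p(\cdot,0^+)$$
is a non-negative polynomial. A power rate of convergence to these blow-ups was obtained in \cite{sy23}. Carducci and Velichkov \cite[Theorem 1.1]{cv25} found $\eps,\delta,\kappa>0$ such that every $c\in\K$ with
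\begin{equation}\label{eq:cv}
\|c-p\|_{L^2(\partial B_1)}\le\eps\qquad\text{and}\qquad c\equiv0\ \text{ on }\{T[p]\ge\delta\}\cap\partial B_1',
\end{equation}
for some $p\in\PP_{2m+1}$ of unit norm, has a competitor $\zeta$ satisfying
\begin{equation}\label{eq:epi}
W_{2m+1}(\zeta)\le(1-\kappa)W_{2m+1}(z),\qquad\text{where}\quad z(r,\theta):=r^{2m+1}c(\theta).
\end{equation}
Their proof gives $\kappa=1/(2n+8m+3)$. The method was extended to the fractional obstacle problem in \cite{cc24}, and a parabolic counterpart appears in \cite{cct26}. The inequality is used in the work \cite{kim26} on generic regularity for the classical obstacle problem. Free boundary points of frequency $3$ were recently constructed in \cite{fr26}.
\end{itemize}

\subsection{Main results}
Our main theorem says that neither condition in \eqref{eq:cv} is needed, and that the only obstruction to \eqref{eq:epi} is the next homogeneous solution.

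\begin{theorem}[Optimal epiperimetric inequality for $W_{2m+1}$]\label{thm:main}
Let $n\ge1$, $m\ge0$ and
$$\kappa_{n,m}:=\frac{\sigma_{n,m}}{n+4m+1+\sigma_{n,m}}>0 .$$
Every $c\in\K$, with $(2m+1)$-homogeneous extension $z$, has a competitor $\zeta$ such that
\begin{equation}\label{eq:main}
W_{2m+1}(\zeta)\le(1-\kappa_{n,m})W_{2m+1}(z).
\end{equation}
The statement is false for every larger constant. The best competitor gives equality in \eqref{eq:main} if and only if $c$ is the trace of a homogeneous solution of degree $2m+1$ or $2m+1+\sigma_{n,m}$.
\end{theorem}

It is well known that epiperimetric inequalities imply frequency gaps. Theorem \ref{thm:main} is a converse with no loss in the constant: if $\A_n$ does not meet $(2m+1,2m+1+t)$, then \eqref{eq:epi} holds on all of $\K$ with $\kappa=t/(n+4m+1+t)$. For $n=1$ or $m=0$, the best constant is $1/(2n+8m+3)$. In the other cases we do not give a closed formula for $\sigma_{n,m}$, but Proposition \ref{prop:key} characterizes it through a minimization problem on the sphere.

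If we keep only the first condition in \eqref{eq:cv}, the optimal range of constants is explicit in all cases. Its endpoint is almost twice the constant of \cite{cv25}.

\begin{theorem}[Optimal constants near $\PP_{2m+1}$]\label{thm:local}
Let $p\in\PP_{2m+1}$ with $\|p\|_{L^2(\partial B_1)}=1$, and let $\kappa\in(0,1)$. The following are equivalent.
\begin{itemize}
\item[(a)] There is $\eps>0$ such that every $c\in\K$ with $\|c-p\|_{L^2(\partial B_1)}\le\eps$ has a competitor satisfying \eqref{eq:epi}.
\item[(b)] Either $\kappa<\frac1{n+4m+2}$, or $\kappa=\frac1{n+4m+2}$ and $T[p]>0$ everywhere on $\partial B_1'$.
\end{itemize}
If $\kappa<\frac1{n+4m+2}$, then $\eps$ can be chosen to depend only on $n$, $m$ and $\kappa$.
\end{theorem}

When $W_{2m+1}(z)<0$, the inequality \eqref{eq:epi} is trivial. For this regime, \cite[Proposition 6.1]{cv25} gives the factor $1+|W_{2m+1}(z)|$, assuming \eqref{eq:cv} and that the energy is small. We remove these assumptions and find the optimal power of the energy.

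\begin{theorem}[Optimal exponent for negative energies]\label{thm:neg}
Set $\gamma:=\frac n{n+4}$ if $n\ge2$ and $m\ge1$, and $\gamma:=0$ otherwise. There is $\kappa_->0$, depending only on $n$ and $m$, such that every $c\in\K$ with $\|c\|_{L^2(\partial B_1)}=1$ and $W_{2m+1}(z)<0$ has a competitor $\zeta$ satisfying
$$W_{2m+1}(\zeta)\le\big(1+\kappa_-|W_{2m+1}(z)|^\gamma\big)W_{2m+1}(z).$$
If $n\ge2$ and $m\ge1$, the exponent $\gamma$ cannot be lowered, even for traces arbitrarily close to $\PP_{2m+1}$ in $H^1(\partial B_1)$.
\end{theorem}

Since Theorem \ref{thm:main} applies to all traces, no hypothesis has to be propagated from one scale to the next. We obtain a monotonicity formula valid for every solution.

\begin{corollary}[Decay at all scales]\label{cor:decay}
Let $u\in H^1(B_1)$ solve \eqref{eq:problem}, and set $u_r(x):=r^{-2m-1}u(rx)$ and $\sigma:=\sigma_{n,m}$. Then $r\mapsto r^{-2\sigma}W_{2m+1}(u_r)$ is non-decreasing on $(0,1]$. If the frequency at the origin is at least $2m+1$, then there is $p\in\PP_{2m+1}$, possibly zero, such that
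$$\|u_r-p\|_{L^2(\partial B_1)}^2\le\frac{r^{2\sigma}}{\sigma}\,W_{2m+1}(u)\quad\text{for every}\quad r\in(0,1].$$
Equality holds when $u$ is $(2m+1+\sigma)$-homogeneous.
\end{corollary}

Finally, Theorem \ref{thm:frac} extends Theorems \ref{thm:main} and \ref{thm:local} to the frequencies $2m+2s$ of the fractional obstacle problem, for every $s\in(0,1)$.

\subsection{Plan of the paper}
Section \ref{sec:prelim} collects the identities on the sphere that we need.

In Section \ref{sec:main} we prove Theorem \ref{thm:main} and Corollary \ref{cor:decay}. The competitor has the form $r^{2m+1}P+r^\alpha\phi$, where $c=P+\phi$ and $P$ is a combination of low Dirichlet modes of the half-sphere. This form, and the cancellation of the double product in Lemma \ref{lem:energy}, are due to \cite{cv25}, which builds on \cite{csv20}. What is new is the decomposition. We take $\phi$ orthogonal to the low modes with respect to the indefinite quadratic form of $-\Delta_{\mathbb S^n}-\alpha(n+\alpha-1)$. We then show that the sign of $c$ on $\partial B_1'$ makes this form non-negative at $\phi$, until $\alpha$ reaches the next admissible frequency.

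Theorems \ref{thm:local} and \ref{thm:neg} are proved in Sections \ref{sec:local} and \ref{sec:neg}. Section \ref{sec:frac} treats the fractional problem.

\subsection{Notations}
We fix $n\ge1$ and $m\ge0$, and set
$$\mu:=2m+1,\qquad D:=n+2\mu-1,\qquad\sigma:=\sigma_{n,m},\qquad W:=W_\mu,\qquad\lambda(\alpha):=\alpha(n+\alpha-1).$$
Note that $\lambda(\mu+t)-\lambda(\mu)=t(D+t)$. The norm and the scalar product of $L^2(\partial B_1)$ are $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$. We denote by $H$ the space of even functions in $H^1(\partial B_1)$, with norm $\|\cdot\|_H$, and by $H_0\subset\K$ the subspace of those vanishing on $\partial B_1'$. Integrals on $\partial B_1'$ are taken with respect to $\HH^{n-1}$, and $I(\phi):=\int_{\partial B_1'}\phi$. The letter $C$ denotes positive constants depending only on $n$ and $m$, unless stated otherwise.

\section{Preliminaries}\label{sec:prelim}

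\subsection{Weiss' energy of homogeneous functions}
For $\phi,\psi\in H$ we define
$$Q_\alpha(\phi,\psi):=\int_{\partial B_1}\big(\nabla_\theta\phi\cdot\nabla_\theta\psi-\lambda(\alpha)\phi\psi\big)\,d\HH^n,\qquad Q_\alpha(\phi):=Q_\alpha(\phi,\phi),\qquad Q:=Q_\mu .$$
Let $R$ be the symmetric bilinear form with $R(v,v)=W(v)$. The next lemma summarizes computations from \cite{csv20,cv25}.

\begin{lemma}\label{lem:energy}
For $\phi,\psi\in H$ and $t,t'\ge0$,
\begin{equation}\label{eq:R}
R(r^{\mu+t}\phi,r^{\mu+t'}\psi)=\frac{Q(\phi,\psi)+tt'\langle\phi,\psi\rangle}{D+t+t'} .
\end{equation}
In particular, if $c=P+\phi$ with $P,\phi\in H$, $z=r^\mu c$ and $\kappa=t/(D+t)$, then $W(z)=Q(c)/D$ and
\begin{equation}\label{eq:identity}
W(r^\mu P+r^{\mu+t}\phi)-(1-\kappa)W(z)=\kappa\left(\frac{Q(P)}{D}-\frac{Q_{\mu+t}(\phi)}{D+2t}\right).
\end{equation}
\end{lemma}
\begin{proof}
In polar coordinates, the left-hand side of \eqref{eq:R} equals
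$$\frac{\langle\nabla_\theta\phi,\nabla_\theta\psi\rangle+(\mu+t)(\mu+t')\langle\phi,\psi\rangle}{D+t+t'}-\mu\langle\phi,\psi\rangle,$$
and $(\mu+t)(\mu+t')-\mu(D+t+t')=tt'-\lambda(\mu)$. By \eqref{eq:R}, the left-hand side of \eqref{eq:identity} is
$$\frac{Q(P)}D+\frac{2Q(P,\phi)}{D+t}+\frac{Q(\phi)+t^2\|\phi\|^2}{D+2t}-\frac{Q(P)+2Q(P,\phi)+Q(\phi)}{D+t}.$$
The double products cancel, and we conclude using $Q_{\mu+t}(\phi)=Q(\phi)-t(D+t)\|\phi\|^2$.
\end{proof}

\subsection{Homogeneous solutions}
An even $u\in H^1(B_1)$ with $u\ge0$ on $B_1'$ is a solution if and only if
\begin{equation}\label{eq:vi}
\int_{B_1}\nabla u\cdot\nabla\eta\,dx\ge0\quad\text{for all even $\eta\in H^1_0(B_1)$ with $u+\eta\ge0$ on $B_1'$}.
\end{equation}
Truncating $\eta$ preserves the constraint, so it suffices to consider bounded $\eta$. Let $\alpha\ge\mu$ and $\phi\in H$. If an even $\eta\in H^1_0(B_1)$ is bounded, or vanishes near the origin, an integration by parts in $r$ gives
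\begin{equation}\label{eq:polar}
\int_{B_1}\nabla(r^\alpha\phi)\cdot\nabla\eta\,dx=\int_0^1r^{n+\alpha-2}\,Q_\alpha\big(\phi,\eta(r\,\cdot)\big)\,dr .
\end{equation}

\begin{lemma}\label{lem:hom}
Let $\alpha\ge\mu$ and $\phi\in\K$. Then $r^\alpha\phi$ is a solution if and only if $Q_\alpha(\phi)=0$ and $Q_\alpha(\phi,\psi)\ge0$ for every $\psi\in\K$.
\end{lemma}
\begin{proof}
If $r^\alpha\phi$ is a solution, we use \eqref{eq:vi} and \eqref{eq:polar} with $\eta=\chi(r)\psi$ and with $\eta=-\chi(r)r^\alpha\phi$, where $\chi\in C_c^\infty((0,1);[0,1])$. This gives $Q_\alpha(\phi,\psi)\ge0$ for all $\psi\in\K$ and $Q_\alpha(\phi)\le0$, hence $Q_\alpha(\phi)=0$. Conversely, let $\eta$ be a bounded test function in \eqref{eq:vi}. For almost every $r$ we have $r^\alpha\phi+\eta(r\,\cdot)\in\K$, so that $Q_\alpha(\phi,\eta(r\,\cdot))=Q_\alpha(\phi,r^\alpha\phi+\eta(r\,\cdot))\ge0$.
\end{proof}

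\subsection{Eigenfunctions of the half-sphere}\label{sub:eigen}
The eigenvalues of $-\Delta_{\mathbb S^n}$ on $H_0$ are $\lambda(\nu)$, $\nu=1,2,\dots$. The corresponding eigenspace $E_\nu$ consists of the even functions $e$ such that, in $\{x_{n+1}\ge0\}$, $r^\nu e$ is a harmonic polynomial vanishing on $\{x_{n+1}=0\}$. In particular,
\begin{equation}\label{eq:spectral}
\|\nabla_\theta\phi\|^2\ge\lambda(k+1)\|\phi\|^2\quad\text{if $\phi\in H_0$ and $\phi\perp E_\nu$ for all $\nu\le k$},
\end{equation}
where $\perp$ always refers to $L^2(\partial B_1)$. We will use this for $k=\mu$ and $k=\mu+1$.

For $e\in E_\nu$ we set $T[e]:=-\partial_{x_{n+1}}(r^\nu e)(\cdot,0^+)$, and we extend $T$ linearly to sums of eigenspaces. The map $T$ is an isomorphism from $E_\nu$ onto the homogeneous polynomials of degree $\nu-1$ on $\R^n$, with inverse
$$f\mapsto-\sum_{j\ge0}\frac{(-1)^j|x_{n+1}|^{2j+1}}{(2j+1)!}\Delta^jf(x').$$
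Thus, if $0\ne e\in E_\nu$, then $T[e]\ne0$ almost everywhere on $\partial B_1'$. Green's formula on the two half-spheres reads
\begin{equation}\label{eq:green}
Q_\alpha(e,\phi)=\big(\lambda(\nu)-\lambda(\alpha)\big)\langle e,\phi\rangle+2\int_{\partial B_1'}T[e]\,\phi\qquad\text{for }e\in E_\nu,\ \phi\in H .
\end{equation}
We identify $\PP_{2m+1}$ with $\{p\in E_\mu:T[p]\ge0\}$. Let $q\in E_\mu$ be given by $T[q]=|x'|^{2m}$, so that
\begin{equation}\label{eq:q}
Q(q,\phi)=2I(\phi)\quad\text{for every}\quad\phi\in H .
\end{equation}
The use of such a test function to control the trace on $\partial B_1'$ goes back to \cite{frs20}; see also \cite{fs24}.

\section{Epiperimetric inequality for \texorpdfstring{$W_{2m+1}$}{W(2m+1)}}\label{sec:main}

\subsection{Decomposition of the trace}
Let $E:=\bigoplus_{\nu\le\mu}E_\nu$ be the space of low modes. We fix an orthonormal basis $\phi_1,\dots,\phi_\ell$ of $E$ made of eigenfunctions, with eigenvalues $\lambda_j\le\lambda(\mu)$ and with $\phi_\ell=q/\|q\|$.

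Let $\alpha\in(\mu,\mu+1)$. Since $Q_\alpha$ is negative definite on the finite-dimensional space $E$,
$$H=E\oplus V_\alpha,\qquad\text{where}\quad V_\alpha:=\{\phi\in H:\ Q_\alpha(\phi,e)=0\text{ for all }e\in E\}.$$
Let $\Pi_\alpha:H\to V_\alpha$ be the corresponding bounded projection. It does not change the trace on $\partial B_1'$, so it maps $\K$ into $\K\cap V_\alpha$.

\begin{proposition}\label{prop:key}
The function
$$G(\alpha):=\inf\big\{Q_\alpha(\Pi_\alpha c):\ c\in\K,\ c\perp E,\ \|c\|=1\big\}$$
is continuous and strictly decreasing on $(\mu,\mu+1)$, and it vanishes exactly at $\mu+\sigma$. Moreover, $\alpha:=\mu+\sigma$ belongs to $\A_n$, and
\begin{equation}\label{eq:copositive}
Q_\alpha(\phi)\ge0\quad\text{for every}\quad\phi\in\K\cap V_\alpha,
\end{equation}
with equality if and only if $r^\alpha\phi$ is a solution.
\end{proposition}
\begin{proof}
\textit{Step 1: continuity and monotonicity.} Let $c\perp E$ and $b_j(c):=2\int_{\partial B_1'}T[\phi_j]\,c$. By \eqref{eq:green}, $Q_\alpha(c,\phi_j)=b_j(c)$. Therefore
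\begin{equation}\label{eq:schur}
\Pi_\alpha c=c+\sum_{j=1}^\ell\frac{b_j(c)}{\lambda(\alpha)-\lambda_j}\phi_j,\qquad
Q_\alpha(\Pi_\alpha c)=\|\nabla_\theta c\|^2-\lambda(\alpha)\|c\|^2+\sum_{j=1}^\ell\frac{b_j(c)^2}{\lambda(\alpha)-\lambda_j}.
\end{equation}
The last sum is non-negative and weakly continuous on $H$. As $\K$ is weakly closed and $H$ embeds compactly in $L^2(\partial B_1)$, the infimum $G(\alpha)$ is attained. Testing with an element of $E_{\mu+1}$ gives $G(\alpha)\le\lambda(\mu+1)-\lambda(\alpha)$, so all minimizers satisfy $\|\nabla_\theta c\|^2\le\lambda(\mu+1)$. For $\|c\|=1$, the expression for $Q_\alpha(\Pi_\alpha c)$ in \eqref{eq:schur} is strictly decreasing in $\alpha$. It is also locally Lipschitz in $\alpha$, uniformly on bounded subsets of $H$. Hence $G$ is continuous and strictly decreasing.\smallskip

\textit{Step 2: $G$ is positive near $\mu$.} Otherwise, there are $\alpha_k\downarrow\mu$ and minimizers $c_k$ for which, keeping only the term $j=\ell$ in \eqref{eq:schur},
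$$\|\nabla_\theta c_k\|^2+\frac{4I(c_k)^2}{\|q\|^2\big(\lambda(\alpha_k)-\lambda(\mu)\big)}\le\lambda(\alpha_k).$$
A subsequence converges weakly in $H$ to some $c\in\K$ with $c\perp E$, $\|c\|=1$, $\|\nabla_\theta c\|^2\le\lambda(\mu)$ and $I(c)=0$. Since $c\ge0$ on $\partial B_1'$, we get $c\in H_0$. This contradicts \eqref{eq:spectral}.\smallskip

\textit{Step 3: $G(\alpha)\le0$ for every $\alpha\in\A_n\cap(\mu,\mu+1)$.} Let $r^\alpha\phi$ be a non-zero solution. Since $\pm e\in\K$ for all $e\in E$, Lemma \ref{lem:hom} gives $\phi\in V_\alpha$ and $Q_\alpha(\phi)=0$. Let $c\in\K$ be the $L^2$-orthogonal projection of $\phi$ onto $E^\perp$. Then $\Pi_\alpha c=\phi$, so $c\neq0$ and $G(\alpha)\le0$.\smallskip

\textit{Step 4: the zero of $G$ is an admissible frequency.} Since $\A_n$ meets $(\mu,\mu+1)$, the previous steps show that $G$ has a unique zero $\alpha$, and that $\A_n\cap(\mu,\alpha)=\emptyset$. The map $\Pi_\alpha$ is a bijection from $\K\cap E^\perp$ onto $\K\cap V_\alpha$. So $G(\alpha)=0$ implies \eqref{eq:copositive}, with equality for some $\phi\ne0$.

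Let $\phi\in\K\cap V_\alpha$ be any function with $Q_\alpha(\phi)=0$, and let $\psi\in\K$. For $\tau>0$ we have $\phi+\tau\Pi_\alpha\psi\in\K\cap V_\alpha$, so
$$0\le Q_\alpha(\phi+\tau\Pi_\alpha\psi)=2\tau Q_\alpha(\phi,\psi)+\tau^2Q_\alpha(\Pi_\alpha\psi),$$
where we used that $\psi-\Pi_\alpha\psi\in E$ and $\phi\in V_\alpha$. Dividing by $\tau$ and letting $\tau\to0^+$, we get $Q_\alpha(\phi,\psi)\ge0$. By Lemma \ref{lem:hom}, $r^\alpha\phi$ is a solution; the converse implication is part of the same lemma. In particular $\alpha\in\A_n$, and hence $\alpha=\mu+\sigma$.
\end{proof}

\subsection{The competitor}
\begin{proof}[Proof of Theorem \ref{thm:main}]
Set $\alpha:=\mu+\sigma$, and note that $\kappa_{n,m}=\sigma/(D+\sigma)$. Given $c\in\K$, define
$$\phi:=\Pi_\alpha c,\qquad P:=c-\phi\in E,\qquad\zeta:=r^\mu P+r^\alpha\phi .$$
On $B_1'$ we have $\zeta=r^\alpha c\ge0$, so $\zeta$ is a competitor. We have $Q(P)\le0$ because $P\in E$, and $Q_\alpha(\phi)\ge0$ by Proposition \ref{prop:key}. Thus \eqref{eq:identity} gives \eqref{eq:main}.\smallskip

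\textit{Optimality.} By Proposition \ref{prop:key}, there is a non-zero solution $r^\alpha c$. It is the best competitor for $c$, and $Q_\alpha(c)=0$. By \eqref{eq:identity} with $P=0$, it gives equality in \eqref{eq:main}. Since $W(z)=\sigma(D+\sigma)\|c\|^2/D>0$, no larger constant is possible.\smallskip

\textit{Equality cases.} We have just seen that equality holds for traces of $\alpha$-homogeneous solutions. For $c\in\PP_{2m+1}$, the best competitor is $z$ and both sides vanish.

Conversely, suppose that the best competitor gives equality. Then the function $\zeta$ defined above is the solution, and \eqref{eq:identity} gives $Q(P)=Q_\alpha(\phi)=0$. So $P\in E_\mu$ and $r^\alpha\phi$ is a solution. If $P=0$ we are done, so let $P\ne0$. We test \eqref{eq:vi} for $\zeta$ with the functions $\chi(r)\psi$ and $-\chi(r)r^\alpha\phi$ from the proof of Lemma \ref{lem:hom}. By \eqref{eq:polar},
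$$Q(P,\psi)+r^\sigma Q_\alpha(\phi,\psi)\ge0\quad\text{for all }\psi\in\K,\ r\in(0,1),\qquad\text{and}\qquad Q(P,\phi)\le0 .$$
Letting $r\to0^+$ and using \eqref{eq:green}, we find $T[P]\ge0$ and $\int_{\partial B_1'}T[P]\phi\le0$. As $T[P]>0$ almost everywhere, $\phi\in H_0$. Now \eqref{eq:green} and $\phi\in V_\alpha$ give $\phi\perp E$, so \eqref{eq:spectral} and $Q_\alpha(\phi)=0$ force $\phi=0$. Hence $c=P\in\PP_{2m+1}$.
\end{proof}

\subsection{Decay of the energy}
\begin{proof}[Proof of Corollary \ref{cor:decay}]
Let $f(r):=W(u_r)$, let $z_r$ be the $\mu$-homogeneous extension of $u_r|_{\partial B_1}$, and let $X(r):=\|x\cdot\nabla u_r-\mu u_r\|^2$. Weiss' formulas (see \cite{gp09,csv20}) state that
$$rf'(r)=2X(r)=D\big(W(z_r)-f(r)\big)+X(r).$$
Hence $rf'=2D(W(z_r)-f)$. Since $u_r$ is the best competitor for its trace, Theorem \ref{thm:main} gives $DW(z_r)\ge(D+\sigma)f(r)$. So $rf'\ge2\sigma f$, which is the claimed monotonicity.

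If the frequency is at least $\mu$, then $0\le f(r)\le r^{2\sigma}f(1)$. Integrating by parts, we get $\int_0^r\rho^{-\sigma}f'\,d\rho\le2r^\sigma f(1)$. Since $\|\partial_\rho u_\rho\|^2=X(\rho)/\rho^2=f'(\rho)/(2\rho)$,
$$\left(\int_0^r\|\partial_\rho u_\rho\|\,d\rho\right)^2\le\int_0^r\frac{\rho^{\sigma-1}}2\,d\rho\int_0^r\rho^{-\sigma}f'\,d\rho\le\frac{r^{2\sigma}}\sigma f(1).$$
Thus $u_r|_{\partial B_1}$ converges to some $p$ with the stated estimate. The solutions $u_r$ are bounded in $H^1(B_1)$ and converge to the $\mu$-homogeneous extension of $p$, which is therefore a solution. If $u$ is $(\mu+\sigma)$-homogeneous, then $p=0$ and $W(u)=\sigma\|u\|^2$, so equality holds.
\end{proof}

\section{Optimal constants near the homogeneous solutions}\label{sec:local}
In this section we prove Theorem \ref{thm:local}. Note that $n+4m+2=D+1$. If $\kappa=t/(D+t)$, then \eqref{eq:epi} reads $W(\zeta)\le Q(c)/(D+t)$.

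\subsection{Construction of the competitors}
Near $p$, the double product $Q(p,\phi)$ gives a gain which is linear in $\phi$.

\begin{lemma}\label{lem:linear}
Let $k\in\{\mu,\mu+1\}$ and $\beta\in(k,k+1)$. There is $\omega>0$, depending only on $n$, $m$ and $\beta$, with the following property. If $p\in\PP_{2m+1}$, $\|p\|=1$, and if $\phi\in\K$ satisfies $Q_\beta(\phi)\le0$ and $\phi\perp E_\nu$ for all $\nu\le k$, then $Q(p,\phi)\ge\omega\|\phi\|$.
\end{lemma}
\begin{proof}
By \eqref{eq:green}, $Q(p,\phi)=2\int_{\partial B_1'}T[p]\phi\ge0$. We may assume $\|\phi\|=1$, so that $\|\phi\|_H\le C$. If the claim failed, weak compactness would give such a pair $(p,\phi)$ with $\int_{\partial B_1'}T[p]\phi=0$. Then $\phi\in H_0$, and $Q_\beta(\phi)\le0$ contradicts \eqref{eq:spectral}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:local}, (b)$\Rightarrow$(a)]
\textit{Case 1: $\kappa=t/(D+t)$ with $t\in(0,1)$.} Write $c=P+\phi$ with $P\in E$ and $\phi\perp E$. Then $\phi\in\K$ and $\|P-p\|,\|\phi\|\le\eps$. If $Q_{\mu+t}(\phi)\ge0$, the competitor $r^\mu P+r^{\mu+t}\phi$ works by \eqref{eq:identity}. Otherwise $\|\phi\|_H\le C\|\phi\|$, and Lemma \ref{lem:linear} gives
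$$Q(P,\phi)\ge Q(p,\phi)-C\eps\|\phi\|\ge\frac\omega2\|\phi\|$$
for small $\eps$. In this case we take $\zeta:=r^\mu P+r^{\mu+1}\phi$. By \eqref{eq:R} and $Q(P)\le0$,
$$W(\zeta)-\frac{Q(c)}{D+t}\le-2\left(\frac1{D+t}-\frac1{D+1}\right)Q(P,\phi)+C\|\phi\|^2 .$$
This is non-positive if $\eps$ is small in terms of $n$, $m$ and $t$.\smallskip

\textit{Case 2: $\kappa=1/(D+1)$ and $T[p]>0$ on $\partial B_1'$.} Write $c=P+e+\phi$ with $P\in E$, $e\in E_{\mu+1}$ and $\phi\perp E\oplus E_{\mu+1}$, so that $\|P-p\|,\|e\|,\|\phi\|\le\eps$. We take the competitor
$$\zeta:=r^\mu P+r^{\mu+1}e+r^{\mu+2}\phi .$$
Using \eqref{eq:R}, $Q(P,e)=0$ and $Q(e)=(D+1)\|e\|^2$, we compute
$$(D+1)W(\zeta)-Q(c)=\frac{Q(P)}D-\frac{2Q(P,\phi)}{D+2}-\frac{4Q(e,\phi)}{D+3}+\frac{4(D+1)\|\phi\|^2-3Q(\phi)}{D+4}.$$
The first term is non-positive. By \eqref{eq:green}, the sum of the second and third terms is
$$-4\int_{\partial B_1'}\left(\frac{T[P]}{D+2}+\frac{2T[e]}{D+3}\right)\phi\le-\frac2{D+2}\int_{\partial B_1'}T[p]\phi=-\frac{Q(p,\phi)}{D+2}\le0,$$
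provided that $\eps$ is small compared with $\min_{\partial B_1'}T[p]$. If $Q_{\mu+3/2}(\phi)\ge0$, then $Q(\phi)\ge\frac32(D+\frac32)\|\phi\|^2$, and the last term is non-positive as well. Otherwise $Q(p,\phi)\ge\omega\|\phi\|$ by Lemma \ref{lem:linear}, while the last term is at most $C\eps\|\phi\|$. In both cases $W(\zeta)\le Q(c)/(D+1)$ for small $\eps$.
\end{proof}

\subsection{Optimality}
\begin{proof}[Proof of Theorem \ref{thm:local}, (a)$\Rightarrow$(b)]
If a trace satisfies \eqref{eq:epi} with some $\kappa$, then it does so with every smaller positive constant (take $\zeta=z$ when $W(z)\le0$). So we must exclude $\kappa>1/(D+1)$ when $T[p]>0$ on $\partial B_1'$, and $\kappa=1/(D+1)$ otherwise. In this proof, $C$ may depend on $p$.

Let $\theta_0$ be a minimum point of $T[p]$ on $\partial B_1'$, and let $e\in E_{\mu+1}$ be given by $T[e]=-(x'\cdot\theta_0)|x'|^{2m}$. For $\tau\in(0,1)$ set
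$$U:=r^\mu p+\tau r^{\mu+1}e,\qquad T_\tau:=T[p]+\tau T[e]\quad\text{on }\partial B_1' .$$
By \eqref{eq:R}, $W(U)=\tau^2\|e\|^2$. For every even $\eta\in H^1(B_1)$, an integration by parts gives
\begin{equation}\label{eq:RU}
R(U,\eta)=\tau\langle e,\eta\rangle+2\int_0^1r^{n-1+2m}\int_{\partial B_1'}T_{r\tau}\,\eta(r\,\cdot)\,dr .
\end{equation}

\textit{Case 1: $T[p](\theta_0)>0$.} For small $\tau$ we have $T_{r\tau}\ge0$ for all $r\in(0,1)$, so $U$ is a solution by \eqref{eq:vi} and \eqref{eq:RU}. Its trace $c=p+\tau e$ satisfies $W(U)=Q(c)/(D+1)>0$. Hence \eqref{eq:epi} fails for every $\kappa>1/(D+1)$.\smallskip

\textit{Case 2: $T[p](\theta_0)=0$.} We correct the trace by solving an auxiliary problem on the sphere. Let
$$J_\tau(v):=\|\nabla_\theta v\|^2+4\int_{\partial B_1'}T_\tau v,\qquad j(\tau):=\inf_{v\in\K}J_\tau(v).$$
For $v\in\K$, let $\bar v\ge0$ be the mean of $v$ on $\partial B_1'$. Since $I(T_\tau)=I(T[p])>0$, the trace and Poincar\'e inequalities give
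\begin{equation}\label{eq:mean}
\int_{\partial B_1'}T_\tau v\ge C^{-1}\bar v-C\|\nabla_\theta v\| .
\end{equation}
So $J_\tau$ is coercive on $\K$ and has a minimizer $w=w_\tau$. Moreover $j(\tau)<0$, because $T_\tau<0$ near $\theta_0$. Comparing $w$ with its positive multiples, we find
$$\|\nabla_\theta w\|^2+2\int_{\partial B_1'}T_\tau w=0\qquad\text{and}\qquad j(\tau)=-\|\nabla_\theta w\|^2 .$$
Together with \eqref{eq:mean}, this gives $\|w\|_H\le C\|\nabla_\theta w\|$, and then
$$\|\nabla_\theta w\|^2+2\int_{\partial B_1'}T[p]w\le C\tau\|\nabla_\theta w\| .$$
Hence $\|w_\tau\|_H\le C\tau$, and every weak limit $w_*$ of $w_\tau/\|\nabla_\theta w_\tau\|$ as $\tau\to0^+$ belongs to $H_0$. By minimality, $\langle\nabla_\theta w_\tau,\nabla_\theta\psi\rangle=0$ for all $\psi\in H_0$. Taking $\psi=w_*$ and passing to the limit, we get $w_*=0$. Therefore
\begin{equation}\label{eq:small}
\|w_\tau\|=o\big(\|\nabla_\theta w_\tau\|\big)\quad\text{as}\quad\tau\to0^+ .
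\end{equation}
Also, since $T[p]\ge0$, we have $J_{r\tau}(rv)\ge r^2J_\tau(v)$ for $v\in\K$ and $r\in(0,1)$. Thus $j(r\tau)\ge r^2j(\tau)$.

Now let $c:=p+\tau e+w\in\K$. Any competitor can be written as $\zeta=U+r^\mu v_r(\theta)$, with $v_r\in\K$ for almost every $r$. Using \eqref{eq:RU} and discarding the radial derivative of $\zeta-U$, we obtain
\begin{align*}
W(\zeta)&\ge\tau^2\|e\|^2+2\tau\langle e,w\rangle-\mu\|w\|^2+\int_0^1r^{D-1}J_{r\tau}(v_r)\,dr\\
&\ge\tau^2\|e\|^2+2\tau\langle e,w\rangle-\mu\|w\|^2+\frac{j(\tau)}{D+2}.
\end{align*}
On the other hand, by \eqref{eq:green},
$$Q(c)=(D+1)\big(\tau^2\|e\|^2+2\tau\langle e,w\rangle\big)+j(\tau)-\lambda(\mu)\|w\|^2 .$$
It follows that
$$W(\zeta)-\frac{Q(c)}{D+1}\ge\frac{\|\nabla_\theta w\|^2}{(D+1)(D+2)}-\mu\|w\|^2,$$
which is positive for small $\tau$ by \eqref{eq:small}. Since $c\to p$ as $\tau\to0^+$, (a) fails for $\kappa=1/(D+1)$.
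\end{proof}

\section{Epiperimetric inequality for negative energies}\label{sec:neg}
In this section we prove Theorem \ref{thm:neg}. We write $V:=V_{\mu+\sigma}$ and $\Pi:=\Pi_{\mu+\sigma}$. For $w\in\K\cap V$ and $e\in E$ we have
\begin{equation}\label{eq:V}
\|w\|_H^2\le CQ(w)\qquad\text{and}\qquad|\langle w,e\rangle|+|Q(w,e)|\le CI(w)\|e\| .
\end{equation}
The first bound follows from \eqref{eq:copositive}, since $\lambda(\mu+\sigma)>\lambda(\mu)$. The second follows from \eqref{eq:green} and $Q_{\mu+\sigma}(w,e)=0$.

For $\theta_0\in\partial B_1'$ and $\rho\in(0,1]$, we will use the function $b_{\theta_0,\rho}(\theta):=(1-|\theta-\theta_0|/\rho)_+$. It belongs to $\K$ and satisfies
\begin{equation}\label{eq:bump}
I(b_{\theta_0,\rho})\ge C^{-1}\rho^{n-1},\qquad\|b_{\theta_0,\rho}\|_H^2\le C\rho^{n-2}.
\end{equation}

\subsection{Proof of the inequality}
Let $u$ be the solution with trace $c$, and define $g\ge0$ by $g^2:=W(z)-W(u)$. We must show that $|Q(c)|^{1+\gamma}\le Cg^2$. Since $0<-Q(c)\le\lambda(\mu)$, we may assume $g\le1$.\smallskip

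\textit{Step 1: $c$ is almost critical.} Let $v\in H$ with $c+v\in\K$. For $\tau\in[0,1]$, the function $z+\tau(r^\mu-r^{\mu+1})v$ is a competitor. By \eqref{eq:R},
$$-g^2\le\frac{2\tau Q(c,v)}{D(D+1)}+C\tau^2\|v\|_H^2 .$$
Choosing $\tau=g/(g+\|v\|_H)$, or letting $\tau\to0^+$ if $g=0$, we get
\begin{equation}\label{eq:crit1}
-Q(c,v)\le Cg\,(g+\|v\|_H)\quad\text{whenever}\quad c+v\in\K .
\end{equation}
Applying this to large multiples of $v\in\K$, we also get
\begin{equation}\label{eq:crit2}
-Q(c,v)\le Cg\|v\|_H\quad\text{for every}\quad v\in\K .
\end{equation}

\textit{Step 2: decomposition.} Write $c=p+P+w$, with $p\in E_\mu$, $P\in\bigoplus_{\nu<\mu}E_\nu$ and $w=\Pi c$. Here $T[p]$ may change sign, and we set
$$h:=\max\Big\{0,-\min_{\partial B_1'}T[p]\Big\}.$$
By \eqref{eq:q} and \eqref{eq:crit2} with $v=-q$, we have $I(w)=I(c)\le Cg$. By \eqref{eq:crit2} with $v=P$ and by \eqref{eq:V},
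$$C^{-1}\|P\|^2\le-Q(P)=-Q(c,P)+Q(w,P)\le Cg\|P\| ,$$
so $\|P\|_H\le Cg$. Similarly, $\|p\|^2=\langle c-w,p\rangle$ gives $\|p\|\le C$. By \eqref{eq:green}, $Q(p,w)\ge-2hI(w)\ge-Cgh$. Using \eqref{eq:V} and \eqref{eq:crit1} with $v=-w$, we find
$$C^{-1}\|w\|_H^2\le Q(w)=Q(c,w)-Q(p,w)-Q(P,w)\le Cg\,(g+h+\|w\|_H).$$
Since also $Q(c)=Q(P+w)+2Q(p,w)$, we conclude that
\begin{equation}\label{eq:gh}
\|P+w\|_H^2\le Cg(g+h)\qquad\text{and}\qquad-Q(c)\le Cg(g+h).
\end{equation}

\textit{Step 3: estimate of $h$.} If $h\le g$, the claim follows from \eqref{eq:gh}. Let $h>g$. By \eqref{eq:green}, \eqref{eq:crit2} and \eqref{eq:gh}, every $v\in\K$ satisfies
\begin{equation}\label{eq:testT}
-2\int_{\partial B_1'}T[p]v=-Q(c,v)+Q(P+w,v)\le C\sqrt{gh}\,\|v\|_H .
\end{equation}
If $n=1$ or $m=0$, then $T[p]\equiv-h$ on $\partial B_1'$. Taking $v\equiv1$ gives $h\le Cg$, and so $|Q(c)|\le Cg^2$.

Otherwise, let $\theta_0$ be a minimum point of $T[p]$ on $\partial B_1'$. As $\|p\|\le C$, we have $h\le C$ and $T[p]\le-h+C|\theta-\theta_0|^2$ on $\partial B_1'$. Hence $T[p]\le-h/2$ where $|\theta-\theta_0|\le\rho:=\sqrt h/C_1\le1$, for a suitable $C_1=C_1(n,m)$. Taking $v=b_{\theta_0,\rho}$ in \eqref{eq:testT} and using \eqref{eq:bump}, we get $h\rho^n\le Cg$, that is, $h\le Cg^{2/(n+2)}$. By \eqref{eq:gh},
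$$|Q(c)|\le Cg^{\frac{n+4}{n+2}}=Cg^{\frac2{1+\gamma}},$$
which is the claim.\qed

\subsection{Optimality of the exponent}
Let $n\ge2$ and $m\ge1$. Let $p_0\in\PP_{2m+1}$ be given by $T[p_0]=|x'|^{2m-2}(x_2^2+\dots+x_n^2)$. For small $h>0$ set $p_h:=p_0-hq$. By \eqref{eq:green},
$$Q(p_h+w)=Q(w)+4\int_{\partial B_1'}(1-\theta_1^2-h)\,w\quad\text{for every}\quad w\in H .$$
By \eqref{eq:V}, this functional attains its minimum on the closed convex cone $\K\cap V$. Let $w$ be a minimizer, and let $c:=p_h+w\in\K$.\smallskip

\textit{Step 1: the energy of $c$.} Let $\theta_0:=(1,0,\dots,0)$ and $\rho:=\sqrt h/2$. Then $1-\theta_1^2-h\le-h/2$ on the support of $b_{\theta_0,\rho}$. Comparing $w$ with $\tau\Pi b_{\theta_0,\rho}$ and using \eqref{eq:bump}, we get
\begin{equation}\label{eq:energyh}
Q(c)\le\min_{\tau\ge0}\big(C\tau^2\rho^{n-2}-C^{-1}\tau h\rho^{n-1}\big)\le-C^{-1}h^{\frac{n+4}2}.
\end{equation}

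\textit{Step 2: the size of $w$.} Let $\Sigma^\pm_L:=\{\theta\in\partial B_1':|\theta\mp\theta_0|<L\}$. The subset of $\partial B_1'$ where $1-\theta_1^2<2h$ is contained in $\Sigma:=\Sigma^+_{2\sqrt h}\cup\Sigma^-_{2\sqrt h}$. So $Q(c)\le0$ gives
$$Q(w)+4hI(w)\le8h\int_\Sigma w .$$
For $L\le1$, the scaled trace and Poincar\'e inequalities give
$$\int_{\Sigma_L^\pm}|w-\bar w^\pm|\le CL^{n/2}\|\nabla_\theta w\|,$$
where $\bar w^\pm$ is the mean of $w$ on $\Sigma_L^\pm$. Since $n\ge2$, we can take $L=M\sqrt h$, with $M=M(n)$ so large that $\HH^{n-1}(\Sigma^\pm_{2\sqrt h})\le\frac18\HH^{n-1}(\Sigma_L^\pm)$. Then $\int_\Sigma w\le Ch^{n/4}\|w\|_H+\frac14I(w)$. Therefore, by \eqref{eq:V},
$$C^{-1}\|w\|_H^2+2hI(w)\le Ch^{1+\frac n4}\|w\|_H .$$
It follows that
\begin{equation}\label{eq:sizeh}
\|w\|_H\le Ch^{1+\frac n4}\qquad\text{and}\qquad I(w)\le Ch^{\frac{n+2}2}.
\end{equation}

\textit{Step 3: the energy of the competitors.} If $c+v\in\K$, then $w+\Pi v\in\K\cap V$, and so $Q(c,\Pi v)\ge0$ by minimality. Since $v-\Pi v\in E$, \eqref{eq:V} gives
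$$Q(c,v)\ge Q(c,v-\Pi v)=Q(w,v-\Pi v)\ge-CI(w)\|v\|_H .$$
Let $z+\eta$ be a competitor for $c$, with $\eta$ bounded. We apply the last bound to $v=r^{-\mu}\eta(r\,\cdot)$ and insert it in \eqref{eq:polar}. By the Cauchy--Schwarz and Poincar\'e inequalities,
$$W(z+\eta)-W(z)\ge\|\nabla\eta\|^2_{L^2(B_1)}-CI(w)\|\nabla\eta\|_{L^2(B_1)}\ge-CI(w)^2 .$$
By truncation, the same holds for unbounded $\eta$. From \eqref{eq:energyh} and \eqref{eq:sizeh} we deduce that every competitor $\zeta$ satisfies
$$W(z)-W(\zeta)\le Ch^{n+2}\le C|W(z)|^{1+\frac n{n+4}} .$$
As $h\to0^+$, we have $c\to p_0$ in $H$ and $W(z)\to0^-$. Hence the normalized traces $c/\|c\|$ exclude every exponent smaller than $\frac n{n+4}$. This completes the proof of Theorem \ref{thm:neg}.\qed

\section{The fractional obstacle problem}\label{sec:frac}
Let $s\in(0,1)$, $a:=1-2s$ and $y:=x_{n+1}$. The extended form of the obstacle problem for $(-\Delta)^s$ (see \cite{css08,cc24}) is obtained by inserting the weight $|y|^a$ in all integrals over $B_1$ and $\partial B_1$. We use this weight in the definitions of solutions, competitors, $W_\mu$, $\K$, $H$ and $L^2(\partial B_1)$. Let $\A_{n,s}$ be the set of admissible frequencies, and let
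$$\mu:=2m+2s,\qquad\sigma_{n,m,s}:=\inf\{t>0:\mu+t\in\A_{n,s}\},\qquad T[p]:=-\lim_{y\to0^+}y^a\partial_yp .$$
By \cite{cc24}, the set $\PP_{2m+2s}$ of $\mu$-homogeneous solutions consists of functions of the form $|y|^{2s}$ times a polynomial.

\begin{theorem}[Optimal epiperimetric inequality for $W_{2m+2s}$]\label{thm:frac}
Every $c\in\K$, with $\mu$-homogeneous extension $z$, has a competitor $\zeta$ such that
$$W_\mu(\zeta)\le(1-\kappa)W_\mu(z),\qquad\kappa:=\frac{\sigma_{n,m,s}}{n+4m+2s+\sigma_{n,m,s}}>0 .$$
The constant is optimal, and the best competitor gives equality exactly for the traces of homogeneous solutions of degree $\mu$ or $\mu+\sigma_{n,m,s}$. Moreover, Theorem \ref{thm:local} holds for $W_\mu$ and $\PP_{2m+2s}$, with $n+4m+2s+1$ in place of $n+4m+2$.
\end{theorem}
\begin{proof}
We check that the tools of Section \ref{sec:prelim} remain available. Set
$$\lambda(\alpha):=\alpha(n+a+\alpha-1),\qquad D:=n+a+2\mu-1=n+4m+2s .$$
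The radial measure is now $r^{n+a}dr$. So Lemma \ref{lem:energy} is unchanged, and \eqref{eq:polar} holds with $r^{n+a+\alpha-2}$; there is no boundary term at $r=0$, because $n+a+\alpha-1>0$. Lemma \ref{lem:hom} follows as before. Since $|a|<1$, the compact embedding of $H$ in the weighted $L^2$ space, the Poincar\'e inequality and the trace inequality on $\partial B_1'$ still hold.

It remains to describe the spectrum on $H_0$. For a homogeneous polynomial $f$ of degree $k$ on $\R^n$, the function
$$e_f:=-\frac{|y|^{2s}}{2s}\sum_{j\ge0}\frac{(-1)^jy^{2j}\Delta^jf(x')}{4^jj!\,(1+s)(2+s)\cdots(j+s)}$$
is $(k+2s)$-homogeneous, solves $\operatorname{div}(|y|^a\nabla e_f)=0$ in $\{y\ne0\}$, and has $T[e_f]=f$. Let $E_{k+2s}\subset H_0$ be the space of traces of these functions. Green's formula gives \eqref{eq:green}, so the spaces $E_\nu$, $\nu=2s,2s+1,\dots$, are mutually orthogonal and consist of eigenfunctions with eigenvalue $\lambda(\nu)$. On $\partial B_1$ we have $y^2=1-|x'|^2$. Hence, by a dimension count, $\bigoplus_{\nu\le k+2s}E_\nu$ is the space of all functions $|y|^{2s}F(x')$, with $F$ a polynomial of degree at most $k$. The union of these spaces is dense among the even functions of the weighted $L^2$ space. This proves \eqref{eq:spectral} for $k=\mu$ and $k=\mu+1$. Formula \eqref{eq:q} holds with $q:=e_{|x'|^{2m}}$.

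Finally, $\A_{n,s}$ meets $(\mu,\mu+1)$, because there is a two-dimensional solution of degree $2m+1+s$ (see \cite[Proposition A.1]{fs18}). The proofs of Proposition \ref{prop:key}, Theorem \ref{thm:main} and Theorem \ref{thm:local} use only these facts, and they now apply without change.
\end{proof}

For $s<\frac12$, it is shown in \cite[Theorem 1.6]{cc24} that $\A_{n,s}$ does not meet $(2m+2s,2m+1]$. In this range, Theorem \ref{thm:frac} therefore gives the epiperimetric inequality on all of $\K$ with the explicit constant $(1-2s)/(n+4m+1)$.

\end{document}
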